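\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=3.5cm,right=3cm,bottom=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Large time behavior with Caputo time derivative]{A short proof of the large time behavior of Hamilton-Jacobi Equations with Caputo Time Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ley, Topp and Yangari proved that solutions of time-fractional Hamilton-Jacobi equations of Namah-Roquejoffre type converge for large times, when the Aubry set is suitably connected to the minimum points of the initial datum. We give a short proof, starting from the definition of viscosity solution. It rests on one observation: a sup-convolution in time at scale $t$ is a subsolution of the ergodic problem up to an error $O(t^{-\alpha})$. One explicit barrier then gives uniform convergence on the whole torus, and shows that this convergence needs no geometrical assumption.
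\end{abstract}

\maketitle

\section{Introduction.}

Let $\alpha\in(0,1)$. This note deals with the behavior as $t\to+\infty$ of the solution of
\begin{equation}\label{eq}
\partial_t^\alpha u+H(x,Du)=0\quad\text{in } Q:=\T^N\times(0,+\infty),
\qquad u(\cdot,0)=g\quad\text{in }\T^N,
\end{equation}
where $g\in\Lip(\T^N)$ and $\partial_t^\alpha$ is the Caputo derivative,
\[
\partial_t^\alpha h(t)=\kappa\int_0^t\frac{h'(s)}{(t-s)^\alpha}\,ds,\qquad \kappa:=\frac1{\Gamma(1-\alpha)}.
\]
The Hamiltonian is of the type considered by Namah and Roquejoffre~\cite{nr99}:
\begin{equation}\label{NR}
\left\{
\begin{aligned}
&H(x,p)=F(x,p)-f(x),\text{ with $F$ continuous and } f\in\Lip(\T^N),\\
&F(x,\cdot)\text{ is convex, and } F(x,p)>F(x,0)=0\text{ for } p\neq0,\\
&F(x,p)\to+\infty\text{ as }|p|\to+\infty,\text{ uniformly in } x.
\end{aligned}
\right.
\end{equation}
With $c:=-\min f$, the associated ergodic problem is
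\begin{equation}\label{ergodic}
H(x,Dv)=c\quad\text{in }\T^N,
\end{equation}
and its projected Aubry set is $Z:=\{f=\min f\}$. The question is whether
\begin{equation}\label{asympt}
u(\cdot,t)+\frac{c\,t^\alpha}{\Gamma(1+\alpha)}\to v\quad\text{uniformly as } t\to+\infty,
\end{equation}
for some solution $v$ of~\eqref{ergodic}.

When $\alpha=1$, the proof in~\cite{nr99} starts from the monotonicity of $u+ct$ on $Z$. For $\alpha<1$, Ley, Topp and Yangari~\cite[Section~3]{lty} showed that a bounded function may oscillate forever although its Caputo derivative has a sign. They nevertheless obtained convergence in two situations. Set $Z_0:=Z\cap\mathrm{argmin}\{g\}$ and $Z(\e):=\{\mathrm{dist}(\cdot,Z)<\e\}$, and consider the conditions
\begin{align}
&\text{each $z\in Z$ is joined to $Z_0$ by a rectifiable curve in $Z$;}\label{rect}\\
&\text{for small $\e>0$, each $z\in Z$ is joined to $Z_0$ by a curve in $Z(\e)$ of length $\le C\e^{1-D}$;}\label{box}\\
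&\text{there are $\nu,r>0$ and $k\ge1$ such that $F(x,p)\ge\nu|p|^k$ for $|p|\le r$.}\label{nondeg}
\end{align}
Their main result is that the left-hand side of~\eqref{asympt} tends to $\min g$ on $Z$, either under~\eqref{rect} and~\eqref{nondeg} \cite[Theorem~4.3]{lty}, or under~\eqref{box} and~\eqref{nondeg} with $k=1$ and $1\le D<3/2$ \cite[Theorem~4.5]{lty}. In both cases~\eqref{asympt} follows \cite[Corollary~4.7]{lty}. They also impose structure conditions on $H$, which imply the coercivity and the Lipschitz continuity of $f$ listed in~\eqref{NR}.

Their proof solves a nonlinear fractional ODE, uses it to build a chain of supersolutions along a polygonal line, applies a Cauchy-Dirichlet comparison principle at each vertex, and perturbs $f$ to reach general curves. The passage from $Z$ to $\T^N$ then uses time-independent regularity estimates and a comparison result for~\eqref{ergodic}. We know of no other proof.

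We need none of these tools. Say $c=0$. A cone-shaped barrier shows that $u$ is bounded and that $u\le g$ on $Z$. We then look at
\[
u^\tau(x)=\max_{t\ge0}\big\{u(x,t)-A(t/\tau-1)^2\big\}\ \ge\ u(x,\tau).
\]
The penalization varies on the time scale $\tau$, so the viscosity inequality for $u$ reduces to $H(x,Du^\tau)\le C\tau^{-\alpha}$. Hence $Du^\tau$ is small near $Z$, and integrating along a curve proves both theorems of~\cite{lty} at once (Theorem~\ref{teoZ}). Condition~\eqref{nondeg} disappears from the first one, and $D<3/2$ becomes $D<2$ in the second one. A barrier from below then gives~\eqref{asympt} under~\eqref{NR} alone (Theorem~\ref{teoLTB}).

Several ingredients are borrowed. Sup-convolutions go back to Lasry and Lions~\cite{ll86}. They were applied in the time variable to Caputo equations by Topp and Yangari~\cite{ty17}, and combined with coercivity in~\cite[Theorem~2.2]{lty}, in both cases at a small scale and as a regularization. Multiplying a subsolution by $\lambda<1$ to make it strict is a classical device, see Ishii~\cite{ishii87}. Our description of the limit is analogous to the one found in~\cite{dfiz16} for the vanishing discount problem. Finally, del Teso, Quir\'os and Rossi~\cite{dqr26} use the decay of the Caputo derivative, which they derive from a numerical scheme, to identify the large time limits in an obstacle problem.

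Section~\ref{secbounds} contains the bounds on $u$ and the inequality for $u^\tau$, and Section~\ref{secLTB} the convergence results. Section~\ref{secreg} is an independent complement, with a short proof of the regularity estimates of~\cite{lty}.

\medskip

\noindent{\bf Notations and preliminaries.}
Functions on $\T^N$ are seen as periodic functions on $\R^N$, and $\ell(\gamma)$ is the length of a curve $\gamma$. For $0\le a<b\le t$ we set
\[
I[a,b]h(t)=\alpha\kappa\int_a^b\frac{h(t)-h(s)}{(t-s)^{1+\alpha}}\,ds,
\qquad
\partial_{RL}^\alpha h(t)=\kappa\,\frac{h(t)}{t^\alpha}+I[0,t]h(t).
\]
The second operator is the Riemann-Liouville derivative, and $\partial_t^\alpha h=\partial^\alpha_{RL}(h-h(0))$ by integration by parts. By scaling, for $\sigma>-1$,
\[
\partial_{RL}^\alpha t^\sigma=b_\sigma t^{\sigma-\alpha},\qquad
b_\sigma=\kappa+\alpha\kappa\int_0^1\frac{1-s^\sigma}{(1-s)^{1+\alpha}}\,ds.
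\]
One has $b_\alpha=\Gamma(1+\alpha)$. Since $b_\sigma\to\kappa$ as $\sigma\to0$, we can fix $\beta\in(0,1)$ with $b_{-\beta}>0$.

We use the usual notion of viscosity solution~\cite{gn17,ty17}. A function $u\in C(\bar Q)$ is a subsolution if the following holds for every open ball $B$, open interval $J\subset(0,+\infty)$ and $\varphi\in C^1(B\times J)$. If $u-\varphi$ attains its maximum over $B\times J$ at $(x,t)$, and if $\delta>0$ satisfies $t-\delta\in J$, then
\begin{equation}\label{visc}
\kappa\,\frac{u(x,t)-u(x,0)}{t^\alpha}+I[0,t-\delta]u(x,t)+I[t-\delta,t]\varphi(x,t)+H(x,D\varphi(x,t))\le0.
\end{equation}
Supersolutions satisfy the reverse inequality at minimum points.

In Sections~\ref{secbounds} and~\ref{secLTB} we assume~\eqref{NR}, and $u\in C(\bar Q)$ is any solution of~\eqref{eq}. Replacing $f$ by $f+c$ and $u$ by $u+ct^\alpha/b_\alpha$, we also assume, as in~\cite[Section~4]{lty}, that
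\[
\min f=0,\qquad c=0,\qquad Z=\{f=0\}.
\]
These two sections quote only two textbook facts on stationary equations, see~\cite{abil13}. First, by coercivity, a continuous viscosity subsolution of $H(x,Dw)\le C$ is Lipschitz, with a constant depending only on $H$ and $C$, and satisfies the inequality a.e. Second, viscosity inequalities are stable under uniform convergence.

\section{Bounds and Sup-convolution in Time.}\label{secbounds}

We only compare $u$ with smooth barriers $\varphi(x,t)=\phi(x)+h(t)$, where $\phi\in C^1(\R^N)$ and $h$ is a linear combination of powers $t^\sigma$, $\sigma>-1$. For such a function we write
\[
\mathcal L\varphi:=\kappa\,\frac{\phi(x)-g(x)}{t^\alpha}+\partial_{RL}^\alpha h(t)+H(x,D\phi(x)).
\]

\begin{lema}\label{lembar}
{\rm(i)} If $\phi(x)\to+\infty$ as $|x|\to+\infty$, $\phi+h(0^+)\ge g$ and $\mathcal L\varphi\ge0$, then $u\le\varphi$.

{\rm(ii)} If $\phi$ is periodic, $\phi+h(0^+)\le g$ and $\mathcal L\varphi\le0$, then $u\ge\varphi$. Here $h(0^+)=-\infty$ is allowed.
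\end{lema}

\begin{proof}
Suppose that (i) fails and let $\psi=\varphi+\eta/(T-t)$. For $T$ large and $\eta>0$ small, $u-\psi$ is positive somewhere in $\R^N\times(0,T)$. It is negative for $t$ near $0$ or $T$ and for $|x|$ large, so it has a positive maximum at some point $(x,t)$. Then
\[
u(x,t)>\varphi(x,t),\qquad u(x,t)-u(x,s)\ge\psi(x,t)-\psi(x,s)\ge h(t)-h(s)\quad\text{for } 0<s<t.
\]
With the test function $\psi$, the left-hand side of~\eqref{visc} is thus strictly larger than $\mathcal L\varphi(x,t)\ge0$, a contradiction. The proof of (ii) is symmetric, with $\psi=\varphi-\eta/(T-t)$.
\end{proof}

\begin{lema}\label{lemcone}
There is $L>0$ such that
\[
\min g\le u(x,t)\le g(z)+L|x-z|\qquad\text{for all } x\in\R^N,\ t\ge0,\ z\in Z.
\]
In particular, $u$ is bounded and $u(\cdot,t)\le g$ on $Z$.
\end{lema}

\begin{proof}
As $H(x,0)=-f(x)\le0$, the lower bound is Lemma~\ref{lembar}(ii) with $\phi=\min g$ and $h=0$. Next, choose $L>\Lip(g)$ such that $H(x,p)\ge0$ for $|p|\ge L/2$, and set
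\[
\phi(x)=g(z)+L\sqrt{\e^2+|x-z|^2}\ \ge\ g(x),\qquad \eta_\e=\max_{|x-z|\le\e}f(x).
\]
If $|x-z|\ge\e$, then $|D\phi|\ge L/2$ and $H(x,D\phi)\ge0$. Otherwise $H(x,D\phi)\ge-f(x)\ge-\eta_\e$. Lemma~\ref{lembar}(i) gives $u\le\phi+\eta_\e t^\alpha/b_\alpha$, and $\eta_\e\to f(z)=0$ as $\e\to0$.
\end{proof}

Fix $A>4(\sup u-\inf u)$. For $\tau>0$ we define
\[
u^\tau(x)=\max_{t\ge0}\big\{u(x,t)-A(t/\tau-1)^2\big\},\qquad
u_\tau(x)=\min_{t\ge0}\big\{u(x,t)+A(t/\tau-1)^2\big\}.
\]
Comparing with $t=\tau$, we see that the optimal times satisfy $|t-\tau|<\tau/2$. In particular, $u^\tau$ and $u_\tau$ are continuous. Moreover, using Lemma~\ref{lemcone} for the last inequality,
\begin{equation}\label{order}
\inf_{t\ge\tau/2}u(\cdot,t)\le u_\tau\le u(\cdot,\tau)\le u^\tau\quad\text{in }\T^N,\qquad u^\tau\le g\quad\text{on } Z.
\end{equation}
Here is the key observation.

\begin{lema}\label{lemkey}
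There is $C_0>0$ such that, for all $\tau>0$ and in the viscosity sense,
\[
H(x,Du^\tau)\le C_0\tau^{-\alpha}\qquad\text{and}\qquad H(x,Du_\tau)\ge-C_0\tau^{-\alpha}\qquad\text{in }\T^N.
\]
\end{lema}

\begin{proof}
Let $\phi$ be $C^1$, let $u^\tau-\phi$ attain its maximum over an open ball $B$ at $x$, and let $t$ be an optimal time for $u^\tau(x)$. Set $\varphi(y,s)=\phi(y)+A(s/\tau-1)^2$. Then $u-\varphi$ attains its maximum over $B\times(0,2\tau)$ at $(x,t)$, and we write~\eqref{visc} with $\delta=\tau/2<t$. The oscillation of $u$ is at most $A$, and $|\partial_s\varphi|\le A/\delta$ for $s\in(0,2\tau)$. So the sum of the first three terms of~\eqref{visc} is bounded in absolute value by
\[
\frac{\kappa A}{t^\alpha}+\alpha\kappa A\int_\delta^t\frac{dr}{r^{1+\alpha}}+\frac{\alpha\kappa A}{\delta}\int_0^\delta\frac{dr}{r^\alpha}
=\frac{\kappa A}{1-\alpha}\,\delta^{-\alpha}=:C_0\tau^{-\alpha}.
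\]
Hence $H(x,D\phi(x))\le C_0\tau^{-\alpha}$. The same bound applies to $u_\tau$ at a minimum point.
\end{proof}

\section{Ergodic Large Time Behavior.}\label{secLTB}

We begin with the convergence on $Z$. The next statement contains Theorems~4.3 and~4.5 of~\cite{lty}.

\begin{teo}\label{teoZ}
Assume either~\eqref{rect}, or~\eqref{box} and~\eqref{nondeg} with $1\le D<1+1/k$. Then
\[
u(z,t)\to\min g\quad\text{as } t\to+\infty,\quad\text{for every } z\in Z.
\]
\end{teo}

\begin{proof}
For $s\geq 0$, let $\omega(s)=\max\{|p|:F(x,p)\le s\text{ for some }x\in\T^N\}$. Since $F$ is coercive and positive for $p\ne0$, compactness gives $\omega(s)\to0$ as $s\to0$.

In the open set $Z(\tau^{-\alpha})$ we have $f\le\Lip(f)\tau^{-\alpha}$. By Lemma~\ref{lemkey}, $|Du^\tau|\le\omega(C_1\tau^{-\alpha})$ a.e.\ in this set, where $C_1=C_0+\Lip(f)$. So $u^\tau$ is locally Lipschitz there with this constant. Let $\gamma\subset Z(\tau^{-\alpha})$ be a rectifiable curve from a point $x_0\in Z_0$ to $z$. By Lemma~\ref{lemcone} and~\eqref{order},
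\begin{equation}\label{main}
\min g\le u(z,\tau)\le u^\tau(z)\le u^\tau(x_0)+\ell(\gamma)\,\omega(C_1\tau^{-\alpha})\le\min g+\ell(\gamma)\,\omega(C_1\tau^{-\alpha}).
\end{equation}
Under~\eqref{rect}, one curve serves for all $\tau$, and we let $\tau\to+\infty$. Under~\eqref{nondeg}, $\omega(s)\le(s/\nu)^{1/k}$ for small $s$. Then~\eqref{box} with $\e=\tau^{-\alpha}$ makes the last term of~\eqref{main} $O(\tau^{-\alpha(1+1/k-D)})$, which tends to $0$.
\end{proof}

\begin{remark}
Under~\eqref{rect} and~\eqref{nondeg}, estimate~\eqref{main} gives $0\le u(z,t)-\min g\le C\ell(\gamma)t^{-\alpha/k}$ for large $t$. So the decay rate given by~\cite[Lemmas~4.1 and~4.4]{lty} is also recovered.
\end{remark}

We turn to the convergence on the whole torus, for which~\eqref{rect}--\eqref{nondeg} play no role. Let $\mathcal S$ be the set of continuous subsolutions $w$ of~\eqref{ergodic} such that $w\le g$ on $Z$.

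\begin{teo}\label{teoLTB}
The set $\mathcal S$ has a largest element $v$. It solves~\eqref{ergodic}, and $u(\cdot,t)\to v$ uniformly in $\T^N$ as $t\to+\infty$.
\end{teo}

The upper bound will come from $u^\tau$, and the lower bound from the following lemma.

\begin{lema}\label{lemlow}
If $w\in\mathcal S$, then $u(\cdot,t)\ge w-o(1)$ uniformly as $t\to+\infty$.
\end{lema}

\begin{proof}
Adding the same constant to $u$, $g$ and $w$, we may assume $g>0$. Fix $\lambda\in(0,1)$. The compact set $\{\lambda w\ge g\}$ does not meet $Z=\{f=0\}$, so there is $M>0$ such that $\lambda w-g<Mf$ in $\T^N$. For small $\e$, the standard mollification $w_\e$ of $w$ satisfies the same inequality. Since $w$ is Lipschitz, Jensen's inequality and the continuity of $H$ give $H(x,Dw_\e)\le\eta_\e$, where $0\le\eta_\e\to0$ as $\e\to0$. By convexity,
\[
H(x,\lambda Dw_\e)\le\lambda H(x,Dw_\e)+(1-\lambda)H(x,0)\le\eta_\e-(1-\lambda)f(x).
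\]
Therefore, for $K>0$, the barrier $\varphi=\lambda w_\e(x)-Kt^{-\beta}-\eta_\e t^\alpha/b_\alpha$ satisfies
\[
\mathcal L\varphi\le\big(\kappa Mt^{-\alpha}-(1-\lambda)\big)f(x)-Kb_{-\beta}\,t^{-\alpha-\beta}.
\]
Define $T$ by $\kappa MT^{-\alpha}=1-\lambda$. The right-hand side is nonpositive for $t\ge T$. It is also nonpositive for $t\le T$ if we fix $K$, independently of $\e$, such that $Kb_{-\beta}>\kappa M\|f\|_\infty T^\beta$. As $\varphi\to-\infty$ when $t\to0$, Lemma~\ref{lembar}(ii) gives $u\ge\varphi$. Sending $\e\to0$, we get
\[
u(x,t)\ge w(x)-(1-\lambda)\|w\|_\infty-Kt^{-\beta}\quad\text{in } Q.
\]
It remains to let $t\to+\infty$ and then $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoLTB}]
By Lemmas~\ref{lemcone} and~\ref{lemkey}, the family $(u^\tau)_{\tau\ge1}$ is bounded and equi-Lipschitz, hence relatively compact in $C(\T^N)$. Let $v$ be any of its limit points as $\tau\to+\infty$. By stability and~\eqref{order}, $v\in\mathcal S$. For every $w\in\mathcal S$, Lemma~\ref{lemlow} gives
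\begin{equation}\label{squeeze}
w-o(1)\le u(\cdot,\tau)\le u^\tau,
\end{equation}
so that $w\le v$. Thus $v$ is the largest element of $\mathcal S$. In particular the limit point is unique, and $u^\tau\to v$ uniformly. Taking $w=v$ in~\eqref{squeeze}, we obtain $u(\cdot,\tau)\to v$ uniformly. Then $u_\tau\to v$ uniformly by~\eqref{order}, and Lemma~\ref{lemkey} shows that $v$ is also a supersolution.
\end{proof}

Together, the two theorems give~\cite[Corollary~4.7]{lty}.

\begin{cor}
Under the assumptions of Theorem~\ref{teoZ}, the convergence~\eqref{asympt} holds, and $v$ is the only solution of~\eqref{ergodic} equal to $\min g$ on $Z$.
\end{cor}

\begin{proof}
Only uniqueness is left. Let $\tilde v$ solve~\eqref{ergodic} with $\tilde v=\min g$ on $Z$. It is a time-independent solution of~\eqref{eq} with the Lipschitz initial datum $\tilde v$. Indeed, the first two terms of~\eqref{visc} vanish, and the third is nonpositive at a maximum point and nonnegative at a minimum point. By Theorem~\ref{teoLTB} applied to this solution, $\tilde v$ is the largest subsolution that is at most $\min g$ on $Z$. This determines $\tilde v$.
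\end{proof}

\begin{remark}
The limit depends only on the restriction of $g$ to $Z$. For instance, if $Z=\{z\}$, the constant $g(z)$ belongs to $\mathcal S$, and so $u(z,t)\to g(z)$. For $\alpha=1$ this fails as soon as $g$ is $C^1$ with $Dg(z)\neq0$, because $u(z,\cdot)$ is then nonincreasing with initial slope $-F(z,Dg(z))<0$.
\end{remark}

\section{Regularity Estimates.}\label{secreg}

Theorems~2.1 and~2.2 of~\cite{lty} give time-independent estimates for bounded solutions: $\alpha$-H\"older continuity in $t$, and a modulus of continuity in $x$, which is H\"older under a growth condition on $H$. See also~\cite{gn17,ms23}. We did not use them above, but they too have a short proof. Time estimates like the one below are known for accretive Volterra equations~\cite{gripenberg85} and for the obstacle problem~\cite{dqr26}.

In this section we drop~\eqref{NR} and assume the \emph{comparison principle}: a continuous subsolution lying below a continuous supersolution at $t=0$ stays below it. This holds if $H$ is continuous and $|H(x,p)-H(y,p)|\le C(1+|p|)|x-y|$, by~\cite[Theorem~3.1]{gn17}. It is also the starting point of the proof in~\cite{lty}, where it is quoted from~\cite{ty17} for all the Hamiltonians considered there.

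\begin{teo}
Let $H$ be continuous and coercive, assume the comparison principle, and let $u\in C(\bar Q)$ solve~\eqref{eq}. Set
\[
M=\max\{|H(x,p)|:x\in\T^N,\ |p|\le\Lip(g)\},\qquad R=\max\{|p|:\min_xH(x,p)\le M\}.
\]
Then, for all $x,y\in\R^N$ and $0\le s\le t$,
\[
|u(x,t)-u(x,s)|\le\frac{M}{b_\alpha}(t^\alpha-s^\alpha)\le\frac{M}{b_\alpha}(t-s)^\alpha,
\qquad |u(x,t)-u(y,t)|\le R|x-y|.
\]
\end{teo}

\begin{proof}
Fix $\tau>0$ and set
\[
U^\pm(x,t)=u(x,(t-\tau)_+)\pm\theta(t),\qquad \theta(t)=\frac M{b_\alpha}\big(t^\alpha-(t-\tau)_+^\alpha\big).
\]
We claim that $U^+$ is a supersolution. It suffices to consider small $\delta$, since at a minimum point the left-hand side of~\eqref{visc} is nondecreasing in $\delta$.

If $0<t\le\tau$, then $U^+(x,s)=g(x)+Ms^\alpha/b_\alpha$ for $s\le t$. Hence the first three terms of~\eqref{visc} add up to at least $M$, while $|D\varphi(x,t)|\le\Lip(g)$, and the inequality holds.

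Let $t>\tau$. When a function is extended by its initial value to negative times, the first two terms of~\eqref{visc} combine into $I[-\infty,t-\delta]$, which is invariant under time translations. In particular $\partial_t^\alpha\theta(t)=M-M=0$, and for $\delta<t-\tau$ the inequality for $U^+$ at $(x,t)$ is that for $u$ at $(x,t-\tau)$. This proves the claim.

Likewise $U^-$ is a subsolution. By comparison $U^-\le u\le U^+$, which is the first estimate with $s=t-\tau$. This estimate shows that $\partial_t^\alpha u=\partial^\alpha_{RL}(u-g)$ is given by an absolutely convergent integral, with $|\partial_t^\alpha u|\le M$. Letting $\delta\to0$ in~\eqref{visc}, we get $H(x,Du)\le M$, and so $|Du|\le R$, in the viscosity sense in $Q$. This is equivalent to the second estimate.
\end{proof}

\end{document}
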